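\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{re}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cV}{\mathscr{V}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Noetherianity along arbitrary homomorphisms]{Noetherianity of inverse limits of tensor representations along arbitrary homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

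\begin{abstract}
\textit{We show that an inverse limit of representations of classical groups is Noetherian up to the direct limit of the groups whenever the representations have bounded tensor degree and bounded multiplicity. There is no condition on the homomorphisms between the groups, on the equivariant maps between the representations, or on the characteristic of the infinite ground field. This extends Bik's theorem on coadjoint representations along diagonal embeddings, as well as the theorems of Draisma and Eggermont--Snowden.}
\end{abstract}
\maketitle

Let $K$ be an infinite field. Suppose we are given group homomorphisms and linear maps
$$
G_1\to G_2\to G_3\to\dots,\qquad V_1\leftarrow V_2\leftarrow V_3\leftarrow\dots,
$$
where $V_i$ is a finite-dimensional representation of $G_i$ over $K$ and $V_{i+1}\to V_i$ commutes with $G_i$. Put $G=\varinjlim G_i$ and $V=\varprojlim V_i$. The closed subsets of $V$ are the common zero sets of polynomials pulled back from the $V_i$. One calls $V$ \emph{$G$-Noetherian} if its $G$-stable closed subsets satisfy the descending chain condition.\bigskip

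For classical groups embedded in each other as corners, this property is well understood. Draisma \cite{draisma} proved it for polynomial representations of $\GL_\infty$, and Eggermont and Snowden \cite{es} for algebraic representations of $\GL_\infty$, $\mathrm{O}_\infty$ and $\Sp_\infty$. Later work allows base rings \cite{bdd}, infinitely many copies permuted by a symmetric group \cite{cddef,danelon}, or half-spin representations \cite{cdest}. All of it keeps the corner embeddings.\bigskip

For other embeddings, the results we know of concern the coadjoint representations $V_i=\g_i^*$. Bik \cite{bik} treats diagonal embeddings, such as $A\mapsto\Diag(A,A)$, assuming that $\operatorname{char}(K)\neq2$ or that infinitely many of the groups have type A. Over an algebraically closed field of characteristic zero, Penkov and Petukhov \cite{pp} describe the radical Poisson ideals of $\Sym(\varinjlim\g_i)$ for arbitrary embeddings of simple Lie algebras, which settles the coadjoint case there. Bik asks whether his spaces belong to a class of Noetherian functors, and whether such a class contains new representations.\bigskip

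In this paper, we show that the maps in the two sequences play no role. It suffices that the $V_i$ are built from a bounded number of tensors of bounded order. So the assumptions on the characteristic and on the embeddings can both be dropped from Bik's theorem, and $\g_i^*$ can be replaced by $P(\g_i^*)$ for any polynomial functor $P$ of finite degree.

\subsection*{Notation and conventions}
We write $\NN=\{1,2,\dots\}$ and $[r]=\{1,\dots,r\}$. Unless stated otherwise, a graded algebra $A$ is commutative and $A_0$ is the ground field. Its ideal of elements of positive degree is $A_+$. We call $A$ a polynomial ring if it is freely generated by a possibly infinite set of homogeneous elements. Equivalently, homogeneous elements of $A_+$ that are linearly independent modulo $A_+^2$ are algebraically independent. In the presence of an ultrafilter, ``almost all'' means ``all in some set of the ultrafilter''. We use \L o\'s's theorem without further mention.

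\section{The main results}

For $m,d\in\NN$, consider the representation
$$
U_{m,d}=\bigoplus_{a+b\leq d}\left((K^m)^{\otimes a}\otimes((K^m)^*)^{\otimes b}\right)^{\oplus d}
$$
of $\GL_m(K)$.

\begin{de}
A representation of a group $H$ has \emph{complexity at most $d$} if there are an $m\in\NN$ and a homomorphism $\SL_m(K)\to H$ under which it becomes a subquotient of $U_{m,d}$. A family of representations is \emph{bounded} if one $d$ works for all of its members.
\end{de}

\begin{exs}\label{exs}~
\begin{itemize}
\item[(a)] A representation of dimension at most $d$ has complexity at most $d$. Take $m=1$.
\item[(b)] Let $H\subseteq\GL_n$ be a classical group, i.e.\ a general or special linear, symplectic or (special) orthogonal group preserving the standard split form. Then $H$ contains $\SL_{\lfloor n/2\rfloor}$ via $A\mapsto\Diag(A,A^{-T})$ or $A\mapsto\Diag(A,1,A^{-T})$. So the complexity of any $H$-subquotient of $U_{n,d}$ is bounded in terms of $d$. This applies to the Lie algebra of $H$, in every characteristic.
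\item[(c)] If $(V_i)_i$ is bounded, then so is $(V_i^*)_i$. So is $(P(V_i))_i$ for every polynomial functor $P$ of finite degree with finite-dimensional values, because $P$ is a subquotient of a finite direct sum of tensor powers.
\end{itemize}
\end{exs}

\begin{main}
Let $(G_i)_i$ and $(V_i)_i$ be sequences as in the introduction. If $(V_i)_i$ is bounded, then $V$ is $G$-Noetherian.
\end{main}

\begin{cor}\label{cor}
Let $G_1\to G_2\to\dots$ be any sequence of homomorphisms of algebraic groups. Assume that the $G_i$ are classical, or that $K$ is algebraically closed and the $G_i$ are simple. Then $\varprojlim P(\g_i^*)$ is $G$-Noetherian for every polynomial functor $P$ as in Examples~\ref{exs}(c).
\end{cor}

The Main Theorem of \cite{bik} is contained in the case $P=\id$. Other choices of $P$ give, for instance, tuples of matrices up to simultaneous conjugation, or multilinear forms on $\varinjlim\g_i$. The main theorems of \cite{draisma,es} are also special cases of our Main Theorem, and the proof does not use them.

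\begin{re}
Some bound is needed. Take $G_i=\SL_i$ and $V_i=(K^i)^{\oplus i}$ with the obvious maps. The subspaces of $V$ on which the first $j$ vectors vanish form an infinite descending chain.
\end{re}

The reason that the maps do not matter is the following statement, which involves only one group at a time.

\begin{de}
A polynomial on a vector space has \emph{size at most $s$} if it is a polynomial of degree at most $s$ in at most $s$ linear forms.
\end{de}

\begin{thm}\label{thm_uniform}
For all $d,s_1,s_2,\ldots\in\NN$ there is an $N\in\NN$ with the following property. Let $K$ be any infinite field, let $m\in\NN$ and let $f_1,\dots,f_N$ be polynomials on $U_{m,d}$ such that $f_j$ has size at most $s_j$. Then, for some $j\leq N$, the polynomial $f_j$ vanishes on
$$
\{x\in U_{m,d}\mid f_k(gx)=0\text{ for all }k<j\text{ and }g\in\SL_m(K)\}.
$$
\end{thm}

\begin{re}
The linear forms in the theorem are arbitrary and may involve all coordinates. It is not enough to bound the degrees, as the coefficients of the characteristic polynomial of an $m\times m$ matrix show. Nor is it enough to bound the number of linear forms, as long chains of finite subsets of $K$ show.
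\end{re}

\section{Structure of the proof}

Here we reduce all of these results to one statement about ultraproducts, and then explain how that statement is proved.

\subsection{Reduction to a single group}

\begin{proof}[Proof of the Main Theorem from Theorem \ref{thm_uniform}]
Suppose that $X_1\supsetneq X_2\supsetneq\dots$ are $G$-stable closed subsets of $V$. Choose $x_j\in X_j$ and a polynomial $f_j$ on some $V_{i_j}$ that vanishes on $X_{j+1}$ but not at $x_j$. Then
\begin{equation}\label{eq_bad}
f_j(x_j)\neq0\qquad\text{and}\qquad f_k(gx_j)=0\text{ for all }k<j\text{ and all }g.
\end{equation}
Let $d$ bound the complexity of the $V_i$, let $s_j=\max(1,\deg f_j,\dim V_{i_j})$ and let $N$ be as in Theorem \ref{thm_uniform}. Take $i\geq i_1,\dots,i_N$ and write $V_i$ as a quotient of an $\SL_m(K)$-stable subspace $A\subseteq U_{m,d}$. For $j\leq N$, pull the coordinates on $V_{i_j}$ back to $A$ and extend them to linear forms on $U_{m,d}$. This turns $f_j$ into a polynomial on $U_{m,d}$ of size at most $s_j$. Lift the image of $x_j$ in $V_i$ to $A$. Now \eqref{eq_bad} holds in $U_{m,d}$ for $j\leq N$ and $g\in\SL_m(K)$, a contradiction.
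\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Examples \ref{exs}, it remains to bound the complexity of the Lie algebra $\g$ of a simple group of rank $n\geq9$ and arbitrary isogeny type. Let $\alpha_1,\dots,\alpha_{n-1}$ be simple roots forming a chain of type A. Let $h_1,\dots,h_{n-1}$ be their coroots in the Lie algebra $\mathfrak t$ of the maximal torus. Put $m=n-2$ and let $\SL_m$ act via $\alpha_1,\dots,\alpha_{m-1}$.

The matrices $(\mathrm d\alpha_{i+1}(h_j))_{i,j\leq m}$ and $(\mathrm d\alpha_i(h_{j+1}))_{i,j<m}$ are triangular with diagonal entries $-1$. Hence $h_1,\dots,h_m$ are linearly independent, and they span $\mathfrak t$ together with the $3$-dimensional trivial module $\mathfrak z=\bigcap_{i<m}\ker\mathrm d\alpha_i$. The span $\g^\circ$ of $h_1,\dots,h_m$ and all root spaces is $\SL_m$-stable. By the formulas for the action on a Chevalley basis, this module does not depend on the isogeny type. So it embeds into $\operatorname{End}(W)$, where $W$ is the standard representation of the classical group with the same root system. As an $\SL_m$-module, $W$ is a summand of $K^m\oplus(K^m)^*\oplus K^5$. Finally, $\g$ is a quotient of $\g^\circ\oplus\mathfrak z$.
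\end{proof}

\subsection{Reduction to an ultraproduct}\label{ss_ultra}

Fix an index set with an ultrafilter. For each index $\nu$, let $F_\nu$ be an algebraically closed field and let $E_\nu=F_\nu^{2n_\nu}$, where $n_\nu\to\infty$ along the ultrafilter. Write
$$
F,\qquad E,\qquad T_e,\qquad\Sp(E)
$$
for the ultraproducts of the $F_\nu$, the $E_\nu$, the $E_\nu^{\otimes e}$ and the $\Sp_{2n_\nu}(F_\nu)$. The field $F$ is algebraically closed. The groups $\Sp(E)$ and $S_e$ act on $T_e$, and $\Sp(E)$ is closed under transposition. Tensor products give maps $T_e\times T_{e'}\to T_{e+e'}$, written $(u,v)\mapsto uv$. The standard dot products give a bilinear form $\langle-,-\rangle$ on $T_e$.

The matrices $\left(\begin{smallmatrix}0&I_{n_\nu}\\-I_{n_\nu}&0\end{smallmatrix}\right)$ define an invariant tensor $\omega\in T_2$. Let $c\colon T_e\to T_{e-2}$ be the contraction of the first two factors with $\omega$, so that $\langle u,\omega\mu\rangle=\langle cu,\mu\rangle$. For $g\in\Sp(E)$ and $\sigma\in S_e$, we have
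\begin{equation}\label{eq_rules}
\begin{aligned}
\langle\sigma u,g\sigma\mu\rangle&=\langle u,g\mu\rangle,&\qquad\langle uu',g(\mu\mu')\rangle&=\langle u,g\mu\rangle\langle u',g\mu'\rangle,\\
\langle\omega u,g\mu\rangle&=\langle u,g(c\mu)\rangle,&\langle u,g(\omega\mu)\rangle&=\langle cu,g\mu\rangle.
\end{aligned}
\end{equation}

Let $U=T_{e_1}\oplus\dots\oplus T_{e_t}$. By a polynomial on $U$, we mean a polynomial over $F$ in finitely many functions $\langle-,\mu\rangle$ with $\mu\in U$.

\begin{thm}\label{thm_limit}
Let $x_1,x_2,\ldots\in U$ and let $\cV$ be a non-principal ultrafilter on $\NN$. Then there is a set $J\in\cV$ such that every polynomial on $U$ that vanishes on $\Sp(E)x_j$ for almost all $j$ vanishes on $\Sp(E)x_j$ for all $j\in J$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_uniform} from Theorem \ref{thm_limit}]
Suppose that no $N$ works. Then for each $\nu\in\NN$ we have a field $K_\nu$, an integer $m_\nu$, and polynomials and points that satisfy \eqref{eq_bad} for $j\leq\nu$. Put $n_\nu=\lfloor m_\nu/2\rfloor$. As in \cite[\S2]{es}, we restrict to a classical subgroup, namely $\Sp_{2n_\nu}$. Then $U_{m_\nu,d}$ becomes a summand of $\bigoplus_{i=1}^t(K_\nu^{2n_\nu})^{\otimes e_i}$, where $t$ and the $e_i$ depend only on $d$. So we may work in the latter space. Since $\Sp_{2n_\nu}(K_\nu)$ is dense in $\Sp_{2n_\nu}(\overline{K_\nu})$, we may also replace $K_\nu$ by $F_\nu=\overline{K_\nu}$.

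Take ultraproducts along a non-principal ultrafilter. Since the size of the $j$-th polynomial is bounded independently of $\nu$, we obtain polynomials $f_j$ and points $x_j$ that satisfy \eqref{eq_bad} for all $j\in\NN$. If almost all $n_\nu$ are equal, this contradicts Hilbert's basis theorem. Otherwise $n_\nu\to\infty$. Each $f_k$ vanishes on $\Sp(E)x_j$ for all $j>k$. So Theorem~\ref{thm_limit} gives $f_j(x_j)=0$ for $j\in J$, again a contradiction.
\end{proof}

\subsection{Outline of the remaining steps}

An equation for the orbit of $x$ is an algebraic relation between matrix coefficients $g\mapsto\langle x,g\mu\rangle$. We let $x$ be the limit of the $x_j$ in an ultrapower. We then write its matrix coefficients as polynomials in algebraically independent functions, using only the rules \eqref{eq_rules} and finitely many identities between $x$ and some auxiliary tensors. The set $J$ consists of the $j$ for which these identities hold.\bigskip

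Independence is tested on leading terms, which play the role of the off-diagonal polynomials of \cite{bik}. Section \ref{s_big} collects properties of the big polynomial rings of Erman, Sam and Snowden \cite{ess}. In Section \ref{s_lead}, we deduce that the leading terms form a polynomial ring. Section \ref{s_model} constructs the auxiliary tensors, and Section \ref{s_proof} completes the proof.

\section{Big algebras}\label{s_big}

Let $L$ be an algebraically closed field. From now on, polynomial functors go from finite-dimensional $L$-vector spaces to arbitrary ones. We use the following facts from \cite[\S\S2--3]{fs}. For $r\geq e$, evaluation at $L^r$ identifies homogeneous polynomial functors of degree $e$ with polynomial $\GL_r$-modules of degree $e$. These are the modules over a finite-dimensional algebra, the Schur algebra. The products $\Gamma^\lambda=\bigotimes_i\Gamma^{\lambda_i}$ of divided powers are projective, and all direct sums of products $\Sym^\lambda=\bigotimes_i\Sym^{\lambda_i}$ are injective. Likewise, direct sums of the functors $\Sym^\lambda(W_1)\otimes\Sym^\kappa(W_2)$ are injective among polynomial functors in two variables.

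We call a $\GL_r$-module \emph{good} if it has a finite filtration whose quotients are direct sums of dual Weyl modules $\nabla(\lambda)$.

\begin{de}
A \emph{big algebra} over $L$ is a functor $R$ from finite-dimensional vector spaces to graded $L$-algebras, together with a subfunctor $\Omega\cong\bigwedge^2$ of $R_2$, such that the following hold.
\begin{itemize}
\item[(B1)] Each $R(W)$ is a polynomial ring.
\item[(B2)] Each $R_e$ is a direct sum of functors $\Sym^\lambda$ with $|\lambda|=e$.
\item[(B3)] We have $\Omega\cap R_+^2=0$.
\item[(B4)] The ideal $I$ generated by $\Omega$ has good homogeneous parts $I_e(L^r)$.
\end{itemize}
\end{de}

These properties survive extension of scalars. We write $\bar R=R/I$. By (B1) and (B3), each $\bar R(W)$ is a polynomial ring.

Let $T_e(R)$ be the $(1,\dots,1)$-weight space of $R_e(L^e)$. It is an $S_e$-module, and the decomposition $L^{e+e'}=L^e\oplus L^{e'}$ gives a product $T_e(R)\times T_{e'}(R)\to T_{e+e'}(R)$. For $u\in T_e(R)$ and $\alpha\in[r]^e$, let $u_\alpha\in R_e(L^r)$ be the image of $u$ under the map $L^e\to L^r$ that sends the $i$-th basis vector to the $\alpha_i$-th. Fix an element $\omega\in T_2(R)$ that spans $\Omega(L^2)$. Then $I(L^r)$ is generated by the $\omega_{k\ell}$ with $k<\ell$.\bigskip

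In the setting of \S\ref{ss_ultra}, let $R^E_e(F^r)$ be the ultraproduct of the spaces of forms of degree $e$ on $E_\nu^r$. Linear substitutions of the $r$ vectors make $R^E=\bigoplus_eR_e^E$ a functor. We have $T_e(R^E)=T_e$, and $u_\alpha$ is the function
$$
a=(a_1,\dots,a_r)\mapsto\langle u,a_{\alpha_1}\cdots a_{\alpha_e}\rangle
$$
on $E^r$. Let $\Omega$ be generated by the tensor $\omega$ of \S\ref{ss_ultra}. Call $a\in E^r$ \emph{isotropic} if all $\omega_{k\ell}$ vanish at $a$.

\begin{prop}\label{prop_big}
The functor $R^E$ is a big algebra over $F$. An element of $R^E(F^r)$ that vanishes at all isotropic tuples lies in $I(F^r)$.
\end{prop}
\begin{proof}
By \cite[Theorem 1.3 and \S4]{ess}, a graded ultraproduct of rings $F_\nu[y_1,y_2,\dots]$ over perfect fields is a polynomial ring. The ring $R^E(F^r)$ is a graded retract of such a ring. So elements that are linearly independent modulo $(R^E_+)^2$ stay so in the larger ring, and (B1) follows.

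We have $\Sym^e(W^{\oplus2n_\nu})=\bigoplus_{|\lambda|=e}\Sym^\lambda(W)\otimes A_{\lambda,\nu}$ for certain vector spaces $A_{\lambda,\nu}$. Ultraproducts commute with finite direct sums and with tensoring by spaces of a fixed finite dimension. This gives (B2).

If a non-trivial combination of the $\omega_{k\ell}$ is a sum of $s$ products of linear forms, then setting all but two vectors to zero shows that $2n_\nu\leq2s$ for almost all $\nu$. This gives (B3).

Now fix $r$, and let $I_\nu\subseteq R_\nu=F_\nu[E_\nu^r]$ be generated by the $\binom r2$ quadrics $\omega_{k\ell}$. Their differentials are independent at every linearly independent tuple. For almost all $\nu$, the dependent tuples have codimension $2n_\nu-r+1>\binom r2$. Then $I_\nu$ defines a generically reduced complete intersection, so it is radical. As the number of generators is fixed, $I_e(F^r)$ is the ultraproduct of the $I_{\nu,e}$. This proves the last statement.

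Since the generators form a regular sequence, we have
$$
I_\nu^i/I_\nu^{i+1}\cong\Sym^i(\textstyle\bigwedge^2F_\nu^r)\otimes R_\nu/I_\nu.
$$
The first factor is good \cite{boffi}. Tensor products of finite-dimensional good modules are good, and so are quotients of such modules by good submodules \cite[II.4.17, II.4.21]{jantzen}. By induction on $e$, both $I_{\nu,e}$ and $(R_\nu/I_\nu)_e$ are therefore good. A good filtration can be arranged according to a fixed total order refining the dominance order, with equal factors collected into direct sums \cite[II.4.16]{jantzen}. Only partitions of $e$ occur. So these filtrations pass to the ultraproduct, which gives (B4).
\end{proof}

The next lemma lets us build homomorphisms one degree at a time.

\begin{lm}\label{lm_extend}
Let $A$ be a polynomial ring and $C$ a graded algebra. Let $\varphi\colon A_{<e}\to C_{<e}$ be a graded linear map with $\varphi(1)=1$ that is multiplicative in total degrees below $e$. Then there is a unique linear map $(A_+^2)_e\to C_e$ that sends $ab$ to $\varphi(a)\varphi(b)$ for all homogeneous $a,b\in A_+$ of total degree $e$.
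\end{lm}
\begin{proof}
Send each free generator $y$ of degree below $e$ to $\varphi(y)$, and the others to $0$. The resulting homomorphism $A\to C$ agrees with $\varphi$ on $A_{<e}$. Restrict it to $(A_+^2)_e$.
\end{proof}

By its defining formula, this map is natural or equivariant whenever $\varphi$ is.

\begin{lm}\label{lm_rho}
For every big algebra $R$, there is a natural algebra homomorphism
$$
\rho\colon R(W_1\oplus W_2)\to R(W_1)\otimes R(W_2)
$$
that is the identity on the subalgebras $R(W_1)$ and $R(W_2)$ and that induces a homomorphism $\bar\rho\colon\bar R(W_1\oplus W_2)\to\bar R(W_1)\otimes\bar R(W_2)$.
\end{lm}
\begin{proof}
Both sides are bigraded. We construct $\rho$ by induction on the total degree $e$. In bidegrees $(e,0)$ and $(0,e)$, take the identity. In the other bidegrees, Lemma~\ref{lm_extend} defines $\rho$ on $R_+^2$. In bidegree $(1,1)$, we also declare $\rho$ to be zero on the part $W_1\otimes W_2$ of $\Omega(W_1\oplus W_2)$, which (B3) allows. By (B2), the target is injective in each bidegree. So the map extends naturally to the whole bidegree. The resulting homomorphism sends $\Omega(W_1\oplus W_2)$ into $\Omega(W_1)\otimes1+1\otimes\Omega(W_2)$.
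\end{proof}

\section{The algebra of leading terms}\label{s_lead}

Let $R$ and $R'$ be big algebras over $L$, with ideals $I$ and $I'$. We write $\omega$ for the distinguished tensor of either one. Let $Z_e\subseteq T_e(R)\otimes T_e(R')$ be the span of all elements of the forms
\begin{equation}\label{eq_Z}
\sigma u\otimes\sigma\mu-u\otimes\mu,\qquad\omega u\otimes\mu,\qquad u\otimes\omega\mu,
\end{equation}
and put
$$
\cP=\bigoplus_{e\geq0}\left(T_e(R)\otimes T_e(R')\right)/Z_e.
$$
For $r\in\NN$, define
$$
\tilde\pi_r\colon T_e(R)\otimes T_e(R')\to R_e(L^r)\otimes R'_e(L^r),\qquad u\otimes\mu\mapsto\sum_{\alpha\in[r]^e}u_\alpha\otimes\mu_\alpha.
$$
Let $\pi_r$ be the induced map to $\bar R(L^r)\otimes\bar R'(L^r)$. Both maps are multiplicative for the product $(u\otimes\mu)(u'\otimes\mu')=uu'\otimes\mu\mu'$.

\begin{lm}\label{lm_kernel}
For $r\geq e$, the kernel of $\pi_r$ in degree $e$ is $Z_e$.
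\end{lm}
\begin{proof}
Clearly $\pi_r(Z_e)=0$. For the converse, put $W=L^r$ and let $\GL_r$ act on the second tensor factor through $h\mapsto h^{-T}$, so that this factor becomes $R'_e(W^*)$. Then the image of $\tilde\pi_r$ consists of invariants. We prove three claims.

\begin{itemize}
\item[(a)] The kernel of $\tilde\pi_r$ is spanned by the elements $\sigma u\otimes\sigma\mu-u\otimes\mu$.
\end{itemize}
This statement only involves the functors $R_e$ and $R'_e$, and it passes to direct sums and summands. By (B2), we may assume that both are $W\mapsto\Sym^e(L^e\otimes W)$. The $S_e$-coinvariants of the source are then the forms $p$ of degree $e$ on $e\times e$ matrices. The map $\tilde\pi_r$ sends $p$ to the function $p(ab^T)$ of two $e\times r$ matrices $a,b$. This is injective, because $r\geq e$.

\begin{itemize}
\item[(b)] Every invariant in $I_e(W)\otimes R'_e(W^*)$ is a sum of elements $\tilde\pi_r(\omega u\otimes\mu)$. Every invariant in $R_e(W)\otimes I'_e(W^*)$ is a sum of elements $\tilde\pi_r(u\otimes\omega\mu)$.
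\end{itemize}
By symmetry, it suffices to prove the first statement, and we may assume that $e\geq2$. Each $\Sym^\lambda$ is a quotient of a tensor power, so $R_{e-2}(W)$ is spanned by the $u_\alpha$. Hence the equivariant map
$$
T_{e-2}(R)\otimes W^{\otimes e}\to I_e(W),\qquad u\otimes w_\alpha\mapsto(\omega u)_\alpha
$$
is surjective, where $(w_\alpha)_\alpha$ is the standard basis of $W^{\otimes e}$. The functor $M\mapsto(M\otimes R'_e(W^*))^{\GL_r}$ is a direct sum of functors $\Hom_{\GL_r}(\Gamma^\lambda W,M)$. So it is exact on polynomial modules of degree $e$. Its value at $W^{\otimes e}$ consists of the elements $\sum_\alpha w_\alpha\otimes\mu_\alpha$ with $\mu\in T_e(R')$. The claim follows.

\begin{itemize}
\item[(c)] Every invariant in $I_e\otimes R'_e+R_e\otimes I'_e$ is a sum of invariants of the two terms.
\end{itemize}
The two terms intersect in $I_e\otimes I'_e$, so the obstruction lies in $H^1(\GL_r,I_e(W)\otimes I'_e(W^*))$. Twisting by $h\mapsto h^{-T}$ permutes the dual Weyl modules, and $H^1(\GL_r,\nabla(\lambda)\otimes\nabla(\kappa))=0$ for all dominant $\lambda,\kappa$ \cite[II.4.13]{jantzen}. Cohomology commutes with direct sums, so the obstruction vanishes by (B4).

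Now suppose that $\pi_r(p)=0$. By (c) and (b), we have $\tilde\pi_r(p)=\tilde\pi_r(p')$ for some $p'\in Z_e$. By (a), also $p-p'\in Z_e$.
\end{proof}

The rings $\bar R(L^r)\otimes\bar R'(L^r)$ are polynomial rings. So the lemma shows that $\cP$ is a commutative graded domain. To get more, we use the structure theorem of Borel \cite[Th\'eor\`eme 6.1]{borel}; see also \cite[Theorem 7.11]{mm}. It does not assume coassociativity. Doubling the degrees removes the signs from its usual formulation.

\begin{thm}[Borel]\label{thm_borel}
Let $H$ be a finitely generated graded algebra over a perfect field. Suppose that there is a graded algebra homomorphism $\Delta\colon H\to H\otimes H$ such that
\begin{equation}\label{eq_counit}
\Delta(h)-h\otimes1-1\otimes h\in H_+\otimes H_+\qquad\text{for all }h\in H_+.
\end{equation}
Then $H$ is a tensor product of algebras that each have one homogeneous generator. In particular, if $H$ is a domain, then it is a polynomial ring.
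\end{thm}

\begin{prop}\label{prop_poly}
The algebra $\cP$ is a polynomial ring.
\end{prop}
\begin{proof}
Let $\rho$ and $\rho'$ be the maps of Lemma \ref{lm_rho} for $R$ and $R'$. For $S\subseteq[e]$, apply them to the decomposition $L^e=L^S\oplus L^{[e]\setminus S}$. They preserve weights, so we obtain
$$
\rho_S\colon T_e(R)\to T_{|S|}(R)\otimes T_{e-|S|}(R)
$$
and similarly $\rho'_S$. Define $\Delta(u\otimes\mu)\in\cP\otimes\cP$ to be the class of $\sum_S\rho_S(u)\otimes\rho'_S(\mu)$, with the two middle factors interchanged.

Write $L^{2r}=L^r\oplus L^r$. An element $\alpha\in[2r]^e$ amounts to a subset $S\subseteq[e]$ together with $\beta\in[r]^{|S|}$ and $\gamma\in[r]^{e-|S|}$. If $\rho_S(u)=\sum u'\otimes u''$, then $\rho(u_\alpha)=\sum u'_\beta\otimes u''_\gamma$ by naturality. Summing over $\alpha$ gives
$$
(\pi_r\otimes\pi_r)\circ\Delta=(\bar\rho\otimes\bar\rho')\circ\pi_{2r},
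$$
again up to the order of the factors. The right-hand side is multiplicative and kills each $Z_e$. By Lemma \ref{lm_kernel}, the map $\pi_r\otimes\pi_r$ is injective on $\cP\otimes\cP$ in degrees at most $r$. Hence $\Delta$ defines a graded algebra homomorphism $\cP\to\cP\otimes\cP$. For $p$ of positive degree, the terms $S=[e]$ and $S=\emptyset$ of $\Delta(p)$ are $p\otimes1$ and $1\otimes p$. So \eqref{eq_counit} holds.

Let $q_1,\dots,q_s\in\cP_+$ be homogeneous and linearly independent modulo $\cP_+^2$. Adjoin the finitely many homogeneous elements of lower degree that occur in expressions for the $\Delta(q_i)$, and repeat this with the new elements. The process ends, and it yields a finitely generated graded subalgebra $H$ with $\Delta(H)\subseteq H\otimes H$. By Theorem~\ref{thm_borel}, $H$ is a polynomial ring. The $q_i$ are linearly independent modulo $H_+^2$, so they are algebraically independent.
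\end{proof}

\section{Finite models}\label{s_model}

Let $F\subseteq L$ be algebraically closed fields, let $R$ be a big algebra over $L$ and let $d\geq2$. In this section, we abbreviate $R(L^d)$ to $R$, and ``module'' means homogeneous polynomial $\GL_d$-module. For $e\leq d$, the module $R_e$ is injective by (B2). Since $F$ is algebraically closed, the Schur algebras over $F$ are split. So every simple module over $L$ is defined over $F$, and injective hulls commute with $L\otimes_F-$.

\begin{de}
A $\GL_d(F)$-stable $F$-subalgebra $B\subseteq R$ is \emph{regular} if it is generated by finitely many homogeneous elements, with degrees in $[d]$, that are $L$-linearly independent modulo $R_+^2$. By (B1), the map from $L\otimes_FB$ to the $L$-span $LB$ is then an isomorphism. A \emph{model} is a regular subalgebra $B$ that contains the $\omega_{k\ell}$ and admits a $\GL_d(L)$-linear projection $\theta\colon R_{\leq d}\to LB_{\leq d}$ that is multiplicative in total degrees at most $d$.
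\end{de}

The subalgebra $F[\omega_{k\ell}\mid k<\ell]$ is regular by (B3). The first step of the next proof follows the construction of small subalgebras by Ananyan and Hochster \cite{ah}.

\begin{prop}\label{prop_model}
Let $B$ be a regular subalgebra containing the $\omega_{k\ell}$, and let $S\subseteq R_{\leq d}$ be a finite set of homogeneous elements. Then there is a model $B'\supseteq B$ with $S\subseteq LB'$.
\end{prop}
\begin{proof}
By descending induction on $e\in[d]$, choose finite-dimensional submodules $A_e\subseteq R_e$ that contain $B_e$ and $S\cap R_e$ and satisfy
\begin{equation}\label{eq_A}
A_e\cap R_+^2\subseteq\sum_{0<i<e}A_iA_{e-i}.
\end{equation}
This is possible because the condition for $A_e$ only asks that finitely many elements lie in the modules of lower degree.

We now construct $B'$ and $\theta$ by ascending induction, starting from $B'_0=F$. Suppose that we have a regular subalgebra generated in degrees below $e$. Call its homogeneous parts $B'_i$ for $i<e$, and call its part of degree $e$ $D$. Suppose also that $B_i\subseteq B'_i$ and $A_i\subseteq LB'_i$ for $0<i<e$, and that $\theta$ has been defined in degrees below $e$.

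Lemma \ref{lm_extend} extends $\theta$ to an equivariant projection $(R_+^2)_e\to LD$. Let $C$ be its kernel. By \eqref{eq_A}, we have $(A_e+LD)\cap R_+^2=LD$, and so $(A_e+LD)\cap C=0$. Let $H\subseteq R_e$ be an injective hull of $A_e+LD$. It is finite-dimensional. As it is an essential extension, we have $H\cap C=0$. Therefore
\begin{equation}\label{eq_H}
H\cap R_+^2=LD.
\end{equation}
Since $H$ is injective, the projection $H\oplus C\to H$ extends to a projection $\theta\colon R_e\to H$. It agrees with the earlier map on $(R_+^2)_e=LD\oplus C$. So $\theta$ is multiplicative in degree $e$.

It remains to find a suitable $F$-form of $H$. The $\GL_d(F)$-module $N=B_e+D$ is spanned by $D$ and the generators of $B$ of degree $e$. These generators are $L$-linearly independent modulo $R_+^2$, so $L\otimes_FN\to H$ is injective. This map extends to an embedding $L\otimes_FN'\to H$, where $N'$ is the injective hull of $N$ over $F$. The image has a complement. That complement is injective, and hence of the form $L\otimes_FN''$. So $B'_e=N'\oplus N''$ is a $\GL_d(F)$-stable $F$-form of $H$ that contains $B_e$ and $D$. Add an $F$-basis of $B'_e$ modulo $D$ to the generators. By \eqref{eq_H}, the new subalgebra is regular. This completes the induction.
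\end{proof}

For $e\leq d$, we view $T_e(R)$ as a weight space of $R_e$. For a model $B$, put
$$
M_e(B)=B\cap T_e(R).
$$
This is a finite-dimensional $S_e$-stable $F$-form of $LB\cap T_e(R)$. We have $M_0(B)=F$ and $\omega\in M_2(B)$. The products of tensors and the action of $S_e$ are given by the multiplication of $R$ and by permutation matrices. Hence $M_i(B)M_{e-i}(B)\subseteq M_e(B)$, and $\theta$ restricts to projections $T_e(R)\to LM_e(B)$ that respect both operations.

\section{Proof of Theorem \ref{thm_limit}}\label{s_proof}

We return to the setting of \S\ref{ss_ultra}. Let $L$, $\hat E$, $\hat T_e$ and $\Sp(\hat E)$ be the ultrapowers of $F$, $E$, $T_e$ and $\Sp(E)$ along $\cV$. These are again objects as in \S\ref{ss_ultra}, for the product ultrafilter on the set of pairs $(j,\nu)$. So Proposition \ref{prop_big} gives two big algebras
$$
R=R^{\hat E}\qquad\text{and}\qquad R'=L\otimes_FR^E
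$$
over $L$. We have $T_e(R)\otimes_LT_e(R')=\hat T_e\otimes_FT_e$. Let $\cP$ be the associated algebra of Section \ref{s_lead}. An element $p=\sum u\otimes\mu$ of $\hat T_e\otimes_FT_e$ defines the function
$$
p(g)=\sum\langle u,g\mu\rangle\in L
$$
on $\Sp(\hat E)$, and more generally on the ultraproduct of the full matrix algebras.

\subsection{Independent matrix coefficients}

\begin{lm}\label{lm_indep}
Let $q_1,\dots,q_s$ be homogeneous elements of $\bigoplus_e\hat T_e\otimes_FT_e$ whose classes in $\cP$ are algebraically independent over $L$. Then the functions $q_1,\dots,q_s$ on $\Sp(\hat E)$ are algebraically independent over $L$.
\end{lm}
\begin{proof}
We start with an observation over any infinite field. Let $h$ be a polynomial of degree at most $e$ on $2n\times2n$ matrices that vanishes on $\Sp_{2n}$, and let $h_e$ be its part of degree $e$. Then $h_e(ab^T)=0$ for all $2n\times r$ matrices $a,b$ whose columns form isotropic tuples. Indeed, $\Sp_{2n}$ acts transitively on Lagrangian subspaces. So $ab^T=g_1\Diag(C,0)g_2$ for some $g_1,g_2\in\Sp_{2n}$ and some $n\times n$ matrix $C$. If $C$ is invertible, then
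$$
z^e\,h\left(g_1\Diag(z^{-1}C,zC^{-T})g_2\right)
$$
is the zero polynomial in $z$, and its constant term is $h_e(g_1\Diag(C,0)g_2)$. By density, this value is zero for all $C$.

Now suppose that $\Phi(q_1,\dots,q_s)$ vanishes on $\Sp(\hat E)$ for a non-zero polynomial $\Phi$ over $L$. Give the $i$-th variable the degree of $q_i$. Let $e$ be the degree of $\Phi$ and let $\Phi_e$ be its top part. Let $p\in\hat T_e\otimes_FT_e$ be $\Phi_e(q_1,\dots,q_s)$, with the factors taken in any order. Fix $r\geq e$. By the observation, $p(ab^T)=0$ for all isotropic $a\in\hat E^r$ and $b\in E^r$. We have
$$
\langle u,(ab^T)\mu\rangle=\sum_{\alpha\in[r]^e}u_\alpha(a)\mu_\alpha(b),
$$
so $\pi_r(p)$ vanishes at all such pairs $(a,b)$.

Write $\pi_r(p)=\sum_i\varphi_i\otimes\psi_i$, where $\psi_i\in\bar R^E(F^r)$ and the $\varphi_i\in\bar R(L^r)$ are linearly independent over $F$. The last statement of Proposition \ref{prop_big}, applied to $\hat E$, gives $\sum_i\psi_i(b)\varphi_i=0$ for all isotropic $b$. So all $\psi_i(b)$ are zero. The same statement, applied to $E$, gives $\psi_i=0$. By Lemma \ref{lm_kernel}, the class of $p$ in $\cP$ is zero. This is a contradiction.
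\end{proof}

\subsection{Choosing the set $J$}

Let $d\geq\max(2,e_1,\dots,e_t)$. Let $x_j^i\in T_{e_i}$ be the components of $x_j$, and let $x^i\in\hat T_{e_i}$ be the class of $(x_j^i)_j$. By Proposition \ref{prop_model}, we can successively choose models
$$
B^d\subseteq B^{d-1}\subseteq\dots\subseteq B^0
$$
in $R(L^d)$ such that all $x^i$ lie in $LB^d$ and $c(M_e(B^e))\subseteq LB^{e-1}$ for $2\leq e\leq d$. Put $M_e=M_e(B^e)$. Then
\begin{equation}\label{eq_M}
M_i(B^e)\subseteq M_i\text{ for }i\leq e,\qquad c(M_e)\subseteq\Lambda M_{e-2},\qquad x^i\in\Lambda M_{e_i}
\end{equation}
for some finitely generated $F$-subalgebra $\Lambda\subseteq L$. We do not ask any one model to be closed under $c$. The contractions of degree $e$ are added just once.\bigskip

Choose representing sequences for generators of $\Lambda$. Since $\Lambda$ is finitely presented, they define $F$-algebra homomorphisms $\Lambda\to F$ for almost all $j$. Also choose representing sequences for an $F$-basis of each $M_e$, taking the constant sequence for $1\in M_0$. Together, these choices define maps
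$$
\Lambda M_e=\Lambda\otimes_FM_e\to T_e,\qquad u\mapsto u[j]
$$
for almost all $j$, such that $u$ is the class of $(u[j])_j$. Let $J$ be the set of $j$ for which these maps are defined and satisfy
\begin{equation}\label{eq_J}
\begin{gathered}
x^i[j]=x^i_j,\qquad\omega[j]=\omega,\qquad(vv')[j]=v[j]\,v'[j],\\
(\sigma u)[j]=\sigma(u[j]),\qquad(cu)[j]=c(u[j])
\end{gathered}
\end{equation}
for all $i\in[t]$, $k\leq e\leq d$, $v\in M_k(B^e)$, $v'\in M_{e-k}(B^e)$, $u\in M_e$ and $\sigma\in S_e$. By linearity, these are finitely many conditions. Each holds for almost all $j$. So $J\in\cV$.

For $j\in J$ and $p=\sum u\otimes\mu\in\Lambda M_e\otimes_FT_e$, define the function
$$
p_j(g)=\sum\langle u[j],g\mu\rangle\in F
$$
on $\Sp(E)$. If $g\in\Sp(\hat E)$ is the class of $(g_j)_j$, then $p(g)$ is the class of $(p_j(g_j))_j$.

\subsection{Rewriting matrix coefficients}

For $e\in[d]$, let $Y_e\subseteq M_e\otimes_FT_e$ be the $F$-span of all elements of degree $e$ of the forms
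\begin{equation}\label{eq_Y}
\sigma u\otimes\sigma\mu-u\otimes\mu,\qquad\omega u\otimes\mu,\qquad u\otimes\omega\mu,\qquad(u\otimes\mu)(u'\otimes\mu').
\end{equation}
Here $u$ and $u'$ range over the spaces $M_k(B^e)$, the tensors $\mu$ and $\mu'$ range over the spaces $T_k$, and both factors in the last form have positive degree. Let $Q_e$ be a basis of a complement of $Y_e$ in $M_e\otimes_FT_e$, and put $Q=Q_1\cup\dots\cup Q_d$.

\begin{lm}\label{lm_Q}
The elements of $Q$ define functions on $\Sp(\hat E)$ that are algebraically independent over $L$.
\end{lm}
\begin{proof}
By \eqref{eq_Z}, the kernel of $\hat T_e\otimes_FT_e\to\cP/\cP_+^2$ is spanned by the elements \eqref{eq_Y}, where now $u$ and $u'$ range over the full spaces $\hat T_k$. Let $\theta$ be the projection of the model $B^e$. Then $\theta\otimes\id$ maps this kernel into $L\otimes_FY_e$ and fixes $L\otimes_FM_e\otimes_FT_e$ pointwise. So the classes of the elements of $Q_e$ are $L$-linearly independent modulo $\cP_+^2$. This holds for each $e$. Now apply Proposition \ref{prop_poly} and Lemma \ref{lm_indep}.
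\end{proof}

For $\Phi\in\Lambda[y_q\mid q\in Q]$ and $j\in J$, let $\Phi[j]$ be the polynomial over $F$ obtained by applying $\lambda\mapsto\lambda[j]$ to the coefficients. Call a family $(h_j)_{j\in J}$ of functions on $\Sp(E)$ \emph{expressible} if there is one such $\Phi$ with
$$
h_j(g)=\Phi[j]\left((q_j(g))_{q\in Q}\right)\qquad\text{for all }j\in J\text{ and }g\in\Sp(E).
$$
The expressible families form a $\Lambda$-algebra.

\begin{lm}\label{lm_express}
For all $e\leq d$ and $p\in\Lambda M_e\otimes_FT_e$, the family $(p_j)_{j\in J}$ is expressible.
\end{lm}
\begin{proof}
We use induction on $e$. The case $e=0$ is clear. For $e>0$, linearity lets us assume that $p$ lies in $Q_e$, where there is nothing to prove, or has one of the four forms \eqref{eq_Y}. In these four cases, \eqref{eq_rules} and \eqref{eq_J} show that for all $j\in J$ the function $p_j$ equals
$$
0,\qquad(u\otimes c\mu)_j,\qquad(cu\otimes\mu)_j,\qquad(u\otimes\mu)_j\,(u'\otimes\mu')_j,
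$$
respectively. By \eqref{eq_M}, every element that appears here lies in $\Lambda M_k\otimes_FT_k$ for some $k<e$. So the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_limit}]
Let $f$ be a polynomial on $U$ that vanishes on $\Sp(E)x_j$ for almost all $j$. For $\mu\in T_{e_i}$ and $j\in J$, we have $\langle g^Tx_j^i,\mu\rangle=(x^i\otimes\mu)_j(g)$. So Lemma~\ref{lm_express} gives a polynomial $\Phi$ over $\Lambda$ such that
$$
f(g^Tx_j)=\Phi[j]\left((q_j(g))_{q\in Q}\right)\qquad\text{for all }j\in J\text{ and }g\in\Sp(E).
$$
For almost all $j$, the left-hand side is zero for all $g$. Hence $\Phi((q(g))_{q\in Q})=0$ for all $g\in\Sp(\hat E)$. Since $\Lambda\subseteq L$, Lemma \ref{lm_Q} shows that $\Phi=0$. Therefore $f$ vanishes on $\Sp(E)x_j$ for all $j\in J$.
\end{proof}

This completes the proofs of Theorem \ref{thm_uniform}, the Main Theorem and Corollary \ref{cor}.

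\section{Further questions}

\subsection*{Effective bounds}
Our proof gives no value for the number $N$ in Theorem \ref{thm_uniform}. How fast does it grow when $d$ is fixed and, say, $s_j=s+j$?

\subsection*{Classifications}
In \cite{bik} and \cite{pp}, the stable closed subsets of many coadjoint representations are listed explicitly. We do not obtain such lists. For $G=\varinjlim\SL_{2^i}$, put $A=\varinjlim K^{2^i\times2^i}$. Can the stable closed subsets of $(A^{\otimes d})^*$ be described by means of tensor products and the multiplication, unit and trace of $A$?

\subsection*{Finite fields}
We used that $K$ is infinite in order to pass to its algebraic closure. Does the Main Theorem remain true for finite $K$?

\begin{thebibliography}{99}

\bibitem{ah} T. Ananyan, M. Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. 33 (2020), 291--309.

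\bibitem{bik} A. Bik, \emph{Noetherianity up to conjugation of locally diagonal inverse limits}, arXiv:1802.10337.

\bibitem{bdd} A. Bik, A. Danelon, J. Draisma, \emph{Topological Noetherianity of polynomial functors II: base rings with Noetherian spectrum}, arXiv:2011.12739.

\bibitem{boffi} G. Boffi, \emph{On some plethysms}, Adv. Math. 89 (1991), 107--125.

\bibitem{borel} A. Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. 57 (1953), 115--207.

\bibitem{cddef} C. H. Chiu, A. Danelon, J. Draisma, R. H. Eggermont, A. Farooq, \emph{Sym-Noetherianity for powers of GL-varieties}, Algebra Number Theory 19 (2025), 2091--2118.

\bibitem{cdest} C. H. Chiu, J. Draisma, R. H. Eggermont, T. Seynnaeve, N. Tairi, \emph{Topological Noetherianity of the infinite half-spin representations}, Forum Math. Sigma 13 (2025), e75.

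\bibitem{danelon} A. Danelon, \emph{Topological Noetherianity for powers of algebraic representations}, arXiv:2601.23186.

\bibitem{draisma} J. Draisma, \emph{Topological Noetherianity of polynomial functors}, J. Amer. Math. Soc. 32 (2019), 691--707.

\bibitem{es} R. H. Eggermont, A. Snowden, \emph{Topological noetherianity for algebraic representations of infinite rank classical groups}, Transform. Groups 27 (2022), arXiv:1708.06420.

\bibitem{ess} D. Erman, S. V Sam, A. Snowden, \emph{Big polynomial rings and Stillman's conjecture}, Invent. Math. 218 (2019), 413--439.

\bibitem{fs} E. M. Friedlander, A. Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997), 209--270.

\bibitem{jantzen} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, American Mathematical Society, 2003.

\bibitem{mm} J. W. Milnor, J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

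\bibitem{pp} I. Penkov, A. Petukhov, \emph{On ideals in the enveloping algebra of a locally simple Lie algebra}, arXiv:1210.0466.

\end{thebibliography}
\end{document}
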